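# Scalar curvature and the isoperimetric profile: rigidity for continuous metrics, a sharp curvature bound, and stability

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $n\ge3$, $K\in\mathbb R$, $\sigma=n(n-1)K$, and $\omega$ is the volume of the unit ball of $\mathbb R^n$. For a continuous Riemannian metric $g$ on a smooth $n$-manifold $V$, not necessarily complete, put
$$I_g(\beta)=\inf\{\operatorname{Area}_g(\partial\Omega):\ \Omega\Subset V\text{ smooth},\ \operatorname{Vol}_g\Omega=\beta\}.$$
Let $I_K$ be the profile of the simply connected space form $M^n_K$. Define
$$D_g(r)=\frac1{r^4}\Big(1-\frac{I_g(\omega r^n)}{I_K(\omega r^n)}\Big),\qquad \Lambda^+(g)=\limsup_{r\to0}D_g(r),\qquad \Lambda^-(g)=\liminf_{r\to0}D_g(r).$$

### Previous results

The best local rigidity theorem known to us is due to L. Cheng [C2], extending his Euclidean result [C1].

> If $g$ is smooth, $\mathrm{Sc}\ge\sigma$, and $I_g(\beta)\ge I_K(\beta)-o(\beta^{(n+3)/n})$ (that is, $\Lambda^+(g)\le0$), then $\mathrm{Sec}\equiv K$.

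Its proof uses the fourth-order Taylor expansion of the metric. It therefore does not apply to rough metrics, and it gives no uniform information when the hypotheses hold only approximately.

Both hypotheses make sense for continuous metrics. Say that $\mathrm{Sc}_g\ge\sigma$ *in the approximate sense* if $g$ is locally a uniform limit of smooth metrics with $\mathrm{Sc}\ge\sigma-o(1)$. For smooth $g$ this is the usual condition, by theorems of Gromov and Bamler [B1]. Antonelli, Fogagnolo, Nardulli and Pozzetta [AFNP, §1.3] asked whether local Euclidean isoperimetric rigidity holds for such metrics in dimension three.

Also in dimension three, Mazurowski and Yao [MY] proved a global rigidity theorem for continuous asymptotically flat metrics of zero mass. Inverse mean curvature flow for continuous metrics is developed in [FGP, IM]. We have not seen the full text of [IM], and claim no priority for the case $n=3$, $K=0$ of the rigidity statement below.

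For closed manifolds, Perelman [P, §10.5] showed that a scalar curvature lower bound, an almost Euclidean local isoperimetric inequality and a volume bound allow only finitely many diffeomorphism types. Lee, Naber and Neumayer [LNN] proved integral closeness to Euclidean space when the scalar curvature and the entropy are almost nonnegative.

### New results

For an algebraic curvature tensor $A$, let $E$ be its traceless Ricci tensor, and let $A^\circ$ be $A$ minus its constant-curvature part. Set
$$Q(A)=\frac{|A^\circ|^2+\frac8{n+1}|E|^2}{24\,n(n+2)(n+4)} .$$
Thus $Q(A)\ge0$, with equality exactly when $A$ has constant sectional curvature.

**Theorem A.** *Let $g$ be a continuous metric with $\mathrm{Sc}_g\ge\sigma$ in the approximate sense. Assume*
$$I_g(\beta)\ge I_K(\beta)-O(\beta^{(n+3)/n}),\qquad\text{that is,}\quad\Lambda^+(g)<\infty .$$
*Then every point has a neighbourhood isometric to an open subset of $\mathbb R^n$ with a metric $h\in\bigcap_{q<\infty}W^{2,q}$ such that*
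$$\mathrm{Sc}_h=\sigma,\qquad Q(\mathrm{Rm}_h)\le\Lambda^-(g)\qquad\text{almost everywhere.}$$
*In particular, if $\Lambda^-(g)\le0$, then $(V,g)$ is locally isometric to $M^n_K$.*

Here isometries are distance-preserving homeomorphisms. A change of coordinates is unavoidable, because the hypotheses are invariant under $C^1$ diffeomorphisms.

Cheng's theorem is the case where $g$ is smooth and $\Lambda^+\le0$. Theorem A also answers the question of [AFNP] affirmatively, in every dimension and for every $K$. The form $Q$ is optimal: on closed smooth manifolds with $\mathrm{Sc}\equiv\sigma$ one has $\Lambda^+=\Lambda^-=\max Q(\mathrm{Rm})$ (Proposition 6).

For stability, fix $r_0>0$ with $\omega r_0^n<\operatorname{Vol}M_K^n$, and fix a continuous function $\lambda:[0,r_0]\to[0,\infty)$. Consider the condition
$$\mathrm{Sc}_g\ge\sigma-\varepsilon,\qquad I_g(\omega r^n)\ge(1-\varepsilon)\big(1-\lambda(r)r^4\big)I_K(\omega r^n)\quad(0<r\le r_0).\tag{$H_\varepsilon$}$$

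**Theorem B.** *There are $\varepsilon_0,T,C>0$, depending only on $n,K,r_0,\lambda$, with the following properties.*

1. *If a closed smooth $(M,g)$ satisfies $(H_\varepsilon)$ with $\varepsilon\le\varepsilon_0$, then its Ricci flow exists on $[0,T]$ and*
$$|\mathrm{Rm}_{g(t)}|\le C\big(1+\sqrt\varepsilon/t\big).$$
2. *Let $(M_i,g_i,p_i)$ be closed, connected and smooth, and satisfy $(H_{\varepsilon_i})$ with $\varepsilon_i\to0$. After passing to a subsequence and pulling back by pointed embeddings of an exhaustion, $g_i\to h$ and $g_i^{-1}\to h^{-1}$ in $L^q_{\rm loc}(N)$ for every $q<\infty$. Here $h$ is a complete continuous metric on a manifold $N$, with $\mathrm{Sc}_h\ge\sigma$ in the approximate sense and $\Lambda^+(h)\le\lambda(0)$. In particular Theorem A applies, and $(N,h)$ is a space form if $\lambda(0)=0$.*

**Corollary C.** *Fix $0<\beta_0<\operatorname{Vol}M_K^n$. Let $(M^n,g)$ be closed, connected and smooth, with $\mathrm{Sc}\ge\sigma-\varepsilon$ and $I_g\ge(1-\varepsilon)I_K$ on $(0,\beta_0]$.*

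* *(a) If $K>0$ and $\varepsilon\le\varepsilon(n,K,\beta_0)$, then $M$ is diffeomorphic to a spherical space form.*
* *(b) If $K\le0$, $\operatorname{Vol}M\le v$ and $\varepsilon\le\varepsilon(n,K,\beta_0,v)$, then $M$ admits a metric of constant curvature $K$.*
* *(c) If $K<0$, $\eta>0$ and $\varepsilon\le\varepsilon(n,K,\beta_0,\eta)$, then $M$ admits a metric with $|\mathrm{Sec}-K|\le\eta$. No volume bound is needed.*

The proof has three steps. The hypotheses bound Perelman's entropy at scale $\tau$ below by $-C(\tau^2+\varepsilon)$ (§3). Along the Ricci flow, $t|\mathrm{Rm}|$ is bounded by the *square root* of the entropy deficit (§4), which produces limits of bounded curvature. Finally, an isoperimetric expansion that needs only two weak derivatives of the metric gives the sharp constant (§5).

## 2. Quoted results

Put $\kappa=\frac1{2n(n+2)}$ and $c_\tau=n+\frac n2\log4\pi\tau$. For smooth $g$, define
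$$\mu(V,g,\tau)=\inf\Big\{\int\big[\tau(4|\nabla u|^2+\mathrm{Sc}\,u^2)-u^2\log u^2\big]dv-c_\tau:\ u\in C_c^\infty(V),\ \int u^2dv=1\Big\}.$$
We use interior elliptic and parabolic estimates, Shi's estimates, Hamilton's compactness theorem, the Bakry–Émery criterion, and the following results.

**(T1)** [P, §9]. On a closed Ricci flow, let $u=(4\pi\tau)^{-n/2}e^{-f}$, with $\tau=t_0-s$, be the conjugate heat kernel based at $(y,t_0)$. Put
$$S=\mathrm{Ric}+\nabla^2f-\frac g{2\tau},\qquad v=\big[\tau(2\Delta f-|\nabla f|^2+\mathrm{Sc})+f-n\big]u .$$
Then $v\le0$ and $(-\partial_s-\Delta+\mathrm{Sc})v=-2\tau|S|^2u$. Moreover, $f$ is at most the reduced distance from $(y,t_0)$.

**(T2)** [W, Theorem 1.2]. For each $\alpha>0$ there is $\delta_0(n,\alpha)>0$ such that the following holds. If $M$ is closed and $\mu(M,g,\tau)\ge-\delta_0$ for $0<\tau\le T$, then the Ricci flow satisfies $t|\mathrm{Rm}|\le\alpha$ and $\operatorname{inj}\ge\sqrt t/\alpha$ for $t\le T$. In particular it exists on $[0,T]$.

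**(T3)** [S; KL, §4]. Let $g_0$ be a smooth metric on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ with $|g_0-\delta|\le\eta\le\eta_0(n)$, where $\delta$ is the flat metric. The Ricci–DeTurck flow
$$\partial_t\hat g=\hat g^{ab}\partial_a\partial_b\hat g+\hat g^{-1}*\hat g^{-1}*\partial\hat g*\partial\hat g,\qquad\hat g(0)=g_0,$$
has a smooth solution for all $t\ge0$, and $t^{k/2}|\partial^k(\hat g-\delta)|\le C(n,k)\eta$ for $k\ge0$. The Ricci flow from $g_0$ is $F_t^*\hat g(t)$, where the diffeomorphisms $F_t$ solve the harmonic map heat flow into $(\mathbb T^n,\delta)$ and $|\partial_tF|\le C|\partial\hat g|$. Consequently $F_t$ transforms the heat operator of the Ricci flow into $\partial_t-\hat g^{ab}\partial_a\partial_b$.

**(T4)** [CGT, JK]. Let smooth metrics $h_i$ on a neighbourhood of $p$ be uniformly bi-Lipschitz to a fixed metric and have uniformly bounded curvature. Then there are inverse harmonic charts $\psi_i$, defined on a fixed Euclidean ball and with $\psi_i(0)=p$, such that $\frac12\delta\le\psi_i^*h_i\le2\delta$ and $\psi_i^*h_i$ is bounded in $W^{2,q}$ for every $q<\infty$.

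**(T5)** [G]. For a smooth metric, with curvature evaluated at the centre,
$$\operatorname{Vol}B_\rho=\omega\rho^n\Big(1-\frac{\mathrm{Sc}\,\rho^2}{6(n+2)}+\frac{G\rho^4}{360(n+2)(n+4)}+O(\rho^6)\Big),$$
where $G=-3|\mathrm{Rm}|^2+8|\mathrm{Ric}|^2+5\mathrm{Sc}^2-18\Delta\mathrm{Sc}$. Differentiating in $\rho$ gives the area of the sphere. In particular, the smooth even function $I_K(\omega r^n)/(n\omega r^{n-1})$ equals $1-\kappa\sigma r^2+O(r^4)$.

## 3. From isoperimetry to entropy

**Lemma 1.** *There are $C,\tau_0>0$, depending only on $n,K,r_0,\lambda$, such that every smooth $(V,g)$ satisfying $(H_\varepsilon)$ with $\varepsilon\le\frac12$ has*
$$\mu(V,g,\tau)\ge-C(\tau^2+\varepsilon)\qquad(0<\tau\le\tau_0).$$

*Proof.* We may replace $\lambda$ by its maximum and decrease $r_0$. Put
$$j(r)=(1-\lambda r^4)\frac{I_K(\omega r^n)}{n\omega r^{n-1}}=1-\kappa\sigma r^2+O(r^4).$$
For $u\in C_c^\infty(V)$, let $u^*$ be the symmetric decreasing rearrangement of $|u|$ on $\mathbb R^n$. Apply the Pólya–Szegő argument (coarea and Cauchy–Schwarz) to the superlevel sets of volume at most $\omega r_0^n$. It shows that $u^*$ is Lipschitz on $B_{r_0}$ and
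$$\int_V|\nabla u|^2\ge(1-\varepsilon)^2\int_{B_{r_0}}j^2|\nabla u^*|^2 .$$
Rearrangement preserves $\int u^2$ and $\int u^2\log u^2$. Writing $u$ for $u^*$, it suffices to prove
$$4\tau\int_{B_{r_0}}j^2|\nabla u|^2-\int_{\mathbb R^n}u^2\log u^2-c_\tau\ge-\sigma\tau-C\tau^2\tag{1}$$
when $\int u^2=1$. Indeed, apply (1) at scale $(1-\varepsilon)^2\tau$, which changes $c_\tau$ by $n\log(1-\varepsilon)$, and add the scalar curvature term, which is at least $(\sigma-\varepsilon)\tau$.

*Step 1: functions supported in $B_{r_0}$.* We adapt the reference-function argument of [C2, §3]. In the variable $\rho=\int_0^rdr/j\in[0,\rho_0]$, Lebesgue measure on $B_{r_0}$ becomes $dm=n\omega\rho^{n-1}e^{H(\rho)}d\rho$. Here $H$ is smooth and even, with
$$H=-b\rho^2+O(\rho^4),\qquad b=\frac{\sigma}{6n}.$$
Let $\Delta_m=\partial_\rho^2+(\frac{n-1}\rho+H')\partial_\rho$. Set
$$F=b\rho^2+a\rho^4,\qquad\phi=Z^{-1/2}(4\pi\tau)^{-n/4}e^{-\rho^2/8\tau+F},$$
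where $Z$ makes $\nu=\phi^2m$ a probability measure. Fix $a$ so large that $\rho H'+2\rho F'-2F\ge2\rho^4$. Then decrease $r_0$ so that $(n-1)\rho^{-2}\ge2F''+H''$.

The density of $\nu$ on $(0,\rho_0)$ is now $e^{-\Psi}$ with $\Psi''\ge1/(2\tau)$. The Bakry–Émery criterion on an interval gives
$$\int f^2\log f^2\,d\nu\le4\tau\int f'^2d\nu\qquad\text{whenever }\int f^2d\nu\le1.\tag{2}$$
Gaussian moments give $\log Z=2nb\tau+O(\tau^2)$, and $\Delta_mF+F'^2=2nb+O(\rho^2)$. Hence
$$\begin{aligned}-4\tau\frac{\Delta_m\phi}\phi-\log\phi^2-c_\tau&=\log Z+\rho H'+2\rho F'-2F-4\tau(\Delta_mF+F'^2)\\&\ge-6nb\tau+2\rho^4-C\tau\rho^2-C\tau^2\\&\ge-\sigma\tau-C\tau^2+\rho^4 .\end{aligned}$$
Let $v$ be radial, Lipschitz and compactly supported in $B_{r_0}$, with $\int v^2\le1$. Writing $v=\phi f$, integrating by parts and using (2), we obtain
$$\int\big(4\tau j^2|\nabla v|^2-v^2\log v^2-c_\tau v^2\big)\ge\int(-\sigma\tau-C\tau^2+\rho^4)v^2.\tag{3}$$

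*Step 2: removing the support condition.* Choose smooth radial $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$, with $\chi=1$ on $B_{r_0/2}$, and with $\operatorname{supp}\chi\subset B_{r_0}$. We have
$$|\nabla u|^2\ge|\nabla(\chi u)|^2-u^2(|\nabla\chi|^2+|\nabla\tilde\chi|^2),\qquad\chi^2\log\chi^2\ge-\tilde\chi^2 .$$
By monotonicity, $u^2\le C$ outside $B_{r_0/2}$. By (3) with $v=\chi u$, the left side of (1) is therefore at least
$$-\sigma\tau-C\tau^2+\int_{|x|\ge r_0/2}\big[\chi^2\rho^4+\tilde\chi^2(-c_\tau-C)-C\tau\big]u^2 .$$
Since $-c_\tau\to+\infty$ as $\tau\to0$, the bracket is nonnegative for small $\tau$. ∎

## 4. Curvature is controlled by the square root of the entropy

**Proposition 2.** *There are $\alpha(n),C(n)>0$ with the following property. Let $g(s)$, $s\in[t/2,2t]$, be a closed Ricci flow with $s|\mathrm{Rm}|\le\alpha$ and $\operatorname{inj}_{g(t)}(x)\ge\sqrt t/\alpha$. Put $B=B_{g(t)}(x,\sqrt t)$, and let $u_y,f_y,S_y$ be the quantities in (T1) based at $(y,2t)$. Then*
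$$t|\mathrm{Rm}|(x,t)\le\frac12\sup_{B\times[t/2,t]}s|\mathrm{Rm}|+C\sup_{y\in B}\Big(t\int_{t/2}^t\!\int_B|S_y|^2u_y\,dv\,ds\Big)^{1/2}.$$

The proof uses differences of heat kernel potentials as almost linear functions. This idea is familiar from cone splitting and from [B2].

*Proof.* Rescale so that $t=1$. If the statement fails, there are flows with $\alpha_i\to0$ and
$$|\mathrm{Rm}_i|(x_i,1)>\tfrac12m_i+i\,d_i,$$
where $m_i$ and $d_i$ are the two suprema. Then $m_i>0$ and $d_i/m_i\to0$. After passing to a subsequence, the pointed flows converge smoothly on $\mathbb R^n\times(\frac12,2]$ to the static Euclidean flow, with $x_i$ corresponding to $0$.

The tensors $A_i=\mathrm{Rm}_i/m_i$ are bounded by $2$ on $B\times[\frac12,1]$. They solve the linear systems $\partial_sA_i=\Delta A_i+\mathrm{Rm}_i*A_i$, whose coefficients converge smoothly. By interior estimates, a subsequence converges smoothly on $P=B_{1/2}(0)\times[\frac34,1]$ to a tensor $A$ with $|A|(0,1)\ge\frac12$.

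Let $y\in\{0,e_1/2,\dots,e_n/2\}$. The kernels $u_{i,y}$ are positive and have mass one, so they subconverge locally smoothly on $\mathbb R^n\times(\frac12,2)$. For $\zeta\in C_c^\infty(\mathbb R^n)$, the identity $\frac d{ds}\int\zeta u_{i,y}=-\int(\Delta\zeta)u_{i,y}$ gives
$$\Big|\int\zeta u_{i,y}\,dv_s-\zeta(y)\Big|\le C_\zeta(2-s).$$
The limit is thus a nonnegative solution of the backward heat equation, of mass at most one, with terminal value the Dirac mass at $y$. So it is the Gaussian. Hence, on $P$, we have $u_{i,y}\ge c>0$ and $f_{i,y}(z,s)\to|z-y|^2/(4(2-s))$ smoothly.

Put $\varphi_i=f_{i,y}-f_{i,0}$. Then
$$\nabla\varphi_i\to-\frac y{2(2-s)},\qquad\nabla^2\varphi_i=S_{i,y}-S_{i,0}.$$
The second identity gives $\|\nabla^2\varphi_i\|_{L^2(P)}\le Cd_i=o(m_i)$. By the Ricci identity,
$$A_i(\partial_a,\partial_b,\partial_c,\nabla\varphi_i)=\pm\, m_i^{-1}(\nabla_a\nabla_b\nabla_c\varphi_i-\nabla_b\nabla_a\nabla_c\varphi_i).$$
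The right side tends to zero in distributions. Thus $A(\cdot,\cdot,\cdot,y)=0$ on $P$ for $y=e_1/2,\dots,e_n/2$. So $A=0$, a contradiction. ∎

The last term in Proposition 2 is estimated by Perelman's cutoff argument [P, §10].

**Lemma 3.** *In the setting of (T1), suppose the flow is defined on $[0,t_0]$. Let $U$ be open and $\chi\in C_c^\infty(U)$, with $0\le\chi\le1$. Let $\varphi$ solve the heat equation with $\varphi(0)=\chi^2$. Then*
$$2\int_0^{t_0}\!\!\int\tau|S|^2u\varphi\,dv\,ds\le\max\{0,-\mu(U,g(0),t_0)\}+\int\big(4t_0|\nabla\chi|^2-\chi^2\log\chi^2\big)u\,dv_0 .$$

*Proof.* By (T1), $\frac d{ds}\int v\varphi=2\tau\int|S|^2u\varphi$ and $\int v\varphi\le0$. So the left side is at most $-\int v\chi^2dv_0$.

At $s=0$ we have $v=-4t_0\sqrt u\,\Delta\sqrt u+t_0\mathrm{Sc}\,u-u\log u-c_{t_0}u$. With $\psi=\chi\sqrt u$, integration by parts gives
$$\int v\chi^2=\int\big[t_0(4|\nabla\psi|^2+\mathrm{Sc}\,\psi^2)-\psi^2\log\psi^2-c_{t_0}\psi^2\big]-\int\big(4t_0|\nabla\chi|^2-\chi^2\log\chi^2\big)u .$$
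Put $a=\int\psi^2\le1$. The first integral is at least $a\mu-a\log a\ge\min\{0,\mu\}$. ∎

**Proof of Theorem B(1).** By Lemma 1 and (T2), if $\varepsilon_0$ and $T$ are small, the flow exists on $[0,2T]$ and Proposition 2 applies at every $(x,t)$ with $0<t\le T$. Use Lemma 3 with $\chi=1$ and $t_0=2t$, noting that $\tau\ge t$ on $[t/2,t]$. For $m(t)=\sup_{M\times(0,t]}s|\mathrm{Rm}|$ we obtain
$$m(t)\le\tfrac12m(t)+C(t+\sqrt\varepsilon),$$
which is the required estimate. ∎

## 5. The sharp bound for $W^{2,q}$ metrics

Fix $n<q<\infty$. Let $B\subset\mathbb R^n$ be the unit ball, and write $\operatorname{av}$ for the average over $\mathbb S^{n-1}$. For small $w\in C^1(\mathbb S^{n-1})$, let $\Omega_w=\{\rho\theta:0\le\rho<1+w(\theta)\}$, and write $\|w\|$ for the $H^1$ norm. Define
$$\Phi(\gamma,w)=\log\frac{\operatorname{Area}_\gamma\partial\Omega_w}{n\omega^{1/n}(\operatorname{Vol}_\gamma\Omega_w)^{(n-1)/n}},\qquad\langle f\rangle=\frac{\int_B(1-|x|^2)f\,dx}{\int_B(1-|x|^2)\,dx},$$
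$$\mathcal E(w)=\tfrac12\operatorname{av}\big(|\nabla w|^2-(n-1)w^2\big).$$
For a curvature tensor $A$, let $k_A(x)_{ab}=-\frac13A_{acbd}x^cx^d$ be the corresponding quadratic term in normal coordinates. Put
$$w_A(\theta)=\frac{E(\theta,\theta)}{3(n+1)} .$$

**Lemma 4.** *There is a constant $b_n$ such that the following holds. Let $s\to0^+$, $k\to k_A$ in $W^{2,q}(B_2)$, and $w\to0$ in $C^1$, with $\operatorname{av}w=0$. Then $\gamma=\delta+sk$ satisfies*
$$\Phi(\gamma,w)=-\kappa\langle\mathrm{Sc}_\gamma\rangle+s^2\big(b_n\mathrm{Sc}(A)^2-Q(A)\big)+\mathcal E(w-sw_A)+o(s^2+\|w\|^2).$$

The term $\langle\mathrm{Sc}_\gamma\rangle$ is left unexpanded. This is why no further derivatives of the metric are needed.

*Proof. Step 1: $w=0$.* The functional $\Theta(k)=\Phi(\delta+k,0)+\kappa\langle\mathrm{Sc}_{\delta+k}\rangle$ is smooth near $0$ in $W^{2,q}(B_2)$, and $\Theta(0)=0$. Let $f=\frac12(1-|x|^2)$, the weight used by Miao and Tam [MT]. Integration by parts gives
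$$\int_Bf(\partial_a\partial_bk_{ab}-\Delta\operatorname{tr}k)=(n-1)\int_B\operatorname{tr}k-\int_{\partial B}\big(\operatorname{tr}k-k(\theta,\theta)\big).$$
The right side is $-2n\omega$ times the derivative of $\Phi(\cdot,0)$ at $\delta$ in the direction $k$. Since $\int_Bf=\omega/(n+2)$, it follows that $D\Theta(0)=0$. Therefore
$$\Theta(sk)=s^2\Theta_2(k_A)+o(s^2),$$
where $\Theta_2$ is a continuous quadratic form on $W^{2,q}(B_2)$.

To compute $\Theta_2(k_A)$, consider the smooth metric $\delta+k_A$ near $0$. It is in normal coordinates and has curvature $A$ at $0$. Its ball of radius $\sqrt s$ rescales to $(B,\delta+sk_A)$. By (T5), for a dimensional constant $c$,
$$\Phi(\delta+sk_A,0)=-\kappa\,\mathrm{Sc}(A)s+\Big(\frac G{72n(n+2)(n+4)}+c\,\mathrm{Sc}(A)^2\Big)s^2+O(s^3).$$
Since $\langle|x|^2\rangle=n/(n+4)$, we also have
$$\langle\mathrm{Sc}_{\delta+sk_A}\rangle=\mathrm{Sc}(A)s+\frac{\Delta\mathrm{Sc}_{\delta+k_A}(0)}{2(n+4)}s^2+O(s^3).$$
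The terms containing $\Delta\mathrm{Sc}$ cancel in $\Theta$, leaving
$$\Theta_2(k_A)=\frac{8|E|^2-3|A^\circ|^2}{72n(n+2)(n+4)}+b_n\mathrm{Sc}(A)^2.\tag{4}$$

*Step 2: dependence on $w$.* Let $\Delta P$ and $\Delta V$ be the changes in $\gamma$-area and $\gamma$-volume from $B$ to $\Omega_w$.

Write the area and volume of $\Omega_{bw}$ in the metric $\delta+s(k_A+a(k-k_A))$ as integrals over $\mathbb S^{n-1}$, for $a,b\in[0,1]$. The mixed derivative $\partial_a\partial_b$ of each integrand is bounded by $Cs\|k-k_A\|_{C^1}(|w|+|\nabla w|)$. Hence replacing $k$ by $k_A$ changes $\Delta P$ and $\Delta V$ by $o(s\|w\|)$.

For $\delta+sk_A$ the Gauss lemma holds, and the volume density is $1-\frac s6\mathrm{Ric}_A(x,x)+O(s^2)$. Using $\operatorname{av}w=0$, we get, up to errors $o(s^2+\|w\|^2)$,
$$\frac{\Delta P}{n\omega}=\operatorname{av}\Big(\tfrac12|\nabla w|^2+\tfrac{(n-1)(n-2)}2w^2-\tfrac{n+1}6sE(\theta,\theta)w\Big),$$
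$$\frac{\Delta V}{n\omega}=\operatorname{av}\Big(\tfrac{n-1}2w^2-\tfrac16sE(\theta,\theta)w\Big).$$
To the same accuracy,
$$\Phi(\gamma,w)-\Phi(\gamma,0)=\mathcal E(w)-\frac s3\operatorname{av}\big(E(\theta,\theta)w\big)=\mathcal E(w-sw_A)-\frac{s^2|E|^2}{9n(n+1)(n+2)} .$$
For the last equality, $E(\theta,\theta)$ is a spherical harmonic with eigenvalue $2n$ and mean square $2|E|^2/(n(n+2))$. Combining this with (4) and the identity $\frac1{9(n+4)}-\frac1{9(n+1)}=-\frac1{3(n+1)(n+4)}$ proves the lemma. ∎

We now compare with the space form. Suppose that $s=\rho^2$ and $\gamma_{ab}(x)=h_{ab}(\rho x)$ in Lemma 4, and that $\mathrm{Sc}(A)=\sigma$. Then $\Omega=\rho\Omega_w$ has $h$-volume
$$\omega\rho^n\Big(1-\frac{\sigma\rho^2}{6(n+2)}+o(\rho^2)+O(\|w\|^2)\Big).$$
The ball of radius $\rho$ in $M^n_K$ has the same volume to this accuracy. The function $\log\big(I_K(\omega r^n)/(n\omega r^{n-1})\big)$ has derivative $O(r)$, so its values at these two volumes differ by $o(\rho^4+\|w\|^2)$. Applying Lemma 4 to both $\Omega$ and the model ball and subtracting gives
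$$\log\frac{\operatorname{Area}_h\partial\Omega}{I_K(\operatorname{Vol}_h\Omega)}=-\kappa\rho^2\langle\mathrm{Sc}_h(\rho\,\cdot)-\sigma\rangle-\rho^4Q(A)+\mathcal E(w-\rho^2w_A)+o(\rho^4+\|w\|^2).\tag{5}$$

**Proposition 5.** *Let $h$ be a $W^{2,q}_{\rm loc}$ metric, $q>n$, with $\mathrm{Sc}_h\ge\sigma$ a.e. and $\Lambda^-(h)<\infty$. Then $\mathrm{Sc}_h=\sigma$ and $Q(\mathrm{Rm}_h)\le\Lambda^-(h)$ a.e.*

*Proof.* Almost every point is an $L^q$-Lebesgue point of $\partial^2h$ at which $A=\mathrm{Rm}_h$ satisfies $\mathrm{Sc}(A)\ge\sigma$. Take such a point as the origin, and let $h_2$ be the second-order Taylor polynomial of $h$ there. By Morrey's inequality, $\rho^{-2}(h-h_2)(\rho\,\cdot)\to0$ in $W^{2,q}$ on bounded sets. In normal coordinates of the smooth metric $h_2$ we therefore have
$$h(\rho x)=\delta+\rho^2k_\rho(x),\qquad k_\rho\to k_A\ \text{ in }W^{2,q}(B_2).$$

Choose $r_j\to0$ with $D_h(r_j)\to\Lambda^-(h)$. By continuity, choose $\rho_j$ with $\rho_j/r_j\to1$ so that $\rho_j\Omega_{\rho_j^2w_A}$ has $h$-volume $\omega r_j^n$. Testing the profile with these sets, Lemma 4 gives
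$$r_j^2D_h(r_j)\ge\kappa(\mathrm{Sc}(A)-\sigma)+o(1).$$
Thus $\mathrm{Sc}(A)=\sigma$, and (5) applies. On its right side, the first term is nonpositive and the third vanishes. Hence $D_h(r_j)\ge Q(A)+o(1)$. ∎

For smooth metrics, Proposition 5 already shows that Cheng's hypothesis is needed only along one sequence of volumes.

The next proposition shows that $Q$ is optimal. It is closely related to the smooth expansions of Pacard–Xu [PX] and Nardulli [N], and is not used in the other proofs.

**Proposition 6.** *If $(M,g)$ is closed and smooth with $\mathrm{Sc}\equiv\sigma$, then $\Lambda^+(g)=\Lambda^-(g)=\max Q(\mathrm{Rm})$.*

*Proof.* Choose $r_j\to0$ realizing $\Lambda^+$, and take isoperimetric regions of volume $\omega r_j^n$. By [MJ, Theorem 2.2] and [N], in normal coordinates at suitable points $p_j$, their rescaled boundaries converge in $C^1$ to the unit sphere. We may assume that $p_j\to p$ and that the coordinate frames converge.

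Translate the coordinates by $o(r_j)$ so that the Euclidean barycentre is $0$. The regions then have the form $\rho_j\Omega_{w_j}$, with $\rho_j/r_j\to1$, $\operatorname{av}w_j=0$ and $w_j\to0$ in $C^1$. Formula (5) applies with $A=\mathrm{Rm}(p)$.

The barycentre condition $\operatorname{av}\big(\theta(1+w_j)^{n+1}\big)=0$ shows that the degree-one part of $w_j$ is $O(\|w_j\|^2)$. Hence
$$\mathcal E(w_j-\rho_j^2w_A)\ge c\|w_j-\rho_j^2w_A\|^2-C\|w_j\|^4 .$$
Since $\|w_j\|^2\le2\|w_j-\rho_j^2w_A\|^2+C\rho_j^4$, the right side of (5) is at least $-\rho_j^4Q(A)-o(\rho_j^4)$. So $\Lambda^+\le Q(A)\le\max Q$. Proposition 5 gives $\max Q\le\Lambda^-$. ∎

## 6. Proof of Theorem A

We localize with the Ricci–DeTurck flow, as in [B1]. Write $U_r=(-r,r)^n$.

**Step 1: setup.** Fix $\eta=\eta(n)$ so small that the flows in (T3) have the following properties for all sufficiently small $t$, depending only on $n$:

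* $\frac12\delta\le\hat g\le2\delta$;
* $t|\mathrm{Rm}|\le\alpha$ and $\operatorname{inj}\ge\sqrt t/\alpha$, where $\alpha$ is as in Proposition 2;
* $|\hat g-c|^2$ is a subsolution of $\partial_t-\hat g^{ab}\partial_a\partial_b$ for each constant matrix $c$ with $|c-\delta|\le\eta$.

The second property holds because $t^{-1}\hat g(t)$ is $C^3$-close to a large flat torus. The third holds because the term $-2\hat g^{ab}\langle\partial_a\hat g,\partial_b\hat g\rangle$ absorbs the error $C\eta|\partial\hat g|^2$.

Choose coordinates at the given point with $g(0)=\delta$. Choose $\ell<1/12$ so that, on $\overline U_{6\ell}$, we have $|g-\delta|\le\eta/2$ and the smooth approximations $g_i$ converge uniformly. Using a fixed cutoff, extend $g$ and $g_i$ from $U_{5\ell}$ to metrics on $\mathbb T^n$ within $\eta$ of $\delta$, still with $g_i\to g$ uniformly.

Since $\Lambda^+(g)<\infty$, the metric $g$ satisfies the isoperimetric part of $(H_0)$ for some constant $\lambda$ and some $r_0$. Passing from $g$ to $g_i$ multiplies areas and volumes by $1+o(1)$, uniformly. After decreasing $r_0$, the manifolds $(U_{5\ell},g_i)$ therefore satisfy $(H_{\varepsilon_i})$ for some positive $\varepsilon_i\to0$.

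Let $\hat g_i(t)$ be the flows of (T3). All constants below are independent of $i$, and $t\le t_1$, where $t_1$ is small and independent of $i$.

**Step 2: a barrier.** Let $z$ be a subsolution of $\partial_t-\hat g_i^{ab}\partial_a\partial_b$, continuous up to $t=0$. Suppose $z\le L/t$ everywhere, with $L>0$, and $z(\cdot,0)\le0$ on $\overline U_r$. We claim that, for $r'<r$,
$$z\le2ne^2L\,t^{-1}e^{-(r-r')^2/16t}\le C(n,r-r')\,L\,t^2\qquad\text{on }U_{r'}.\tag{6}$$

For each of the $2n$ functions $d=r\pm x^a$, put $b_d=t^{-1}e^{-d^2/16t}$. Then
$$(\partial_t-\hat g_i^{ab}\partial_a\partial_b)b_d\ge\Big(\frac{d^2}{32t^2}-\frac1t\Big)b_d .$$
So $e^2L\sum_db_d$ is a supersolution on the part of $U_r$ where every $d^2>32t$. Elsewhere in $U_r$ it is at least $L/t\ge z$. The maximum principle gives (6).

**Step 3: the curvature bound.** Fix $\chi\in C_c^\infty(U_{5\ell})$ with $0\le\chi\le1$ and $\chi=1$ on $U_{4\ell}$. Apply Lemma 3 with $t_0=2t$, using the maps $F_s$ to view everything in the DeTurck gauge.

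By (6) applied to $1-\varphi$, we have $\varphi\ge\frac12$ on $U_{3\ell}$. The cutoff term in Lemma 3 is at most the value, at the base point of the kernel, of the heat solution with initial data $4|\nabla\chi|^2-\chi^2\log\chi^2$. By (6), this is at most $Ct^2$ for base points in $U_{3\ell}$. By Lemma 1, the entropy term is at most $C(t^2+\varepsilon_i)$.

Since $|\partial_sF_s|\le Cs^{-1/2}$, the ball $B$ of Proposition 2 satisfies $F_s(B)\subset F_t(x)+U_{C_0\sqrt t}$ for $s\in[t/2,2t]$. Put
$$m(r,t)=\sup_{U_r\times(0,t]}s|\mathrm{Rm}_{\hat g_i(s)}|\le\alpha .$$
For $r\le2\ell$ and $C_0\sqrt t\le\ell$, Proposition 2 now gives
$$m(r,t)\le\tfrac12m(r+C_0\sqrt t,t)+C(t+\sqrt{\varepsilon_i}).$$
Start at $r=\ell$ and iterate $J=\lfloor\ell/(C_0\sqrt t)\rfloor$ times. This yields
$$m(\ell,t)\le2^{-J}\alpha+2C(t+\sqrt{\varepsilon_i})\le C'(t+\sqrt{\varepsilon_i}).$$
Consequently the smooth metrics $h_i=\hat g_i(\sqrt{\varepsilon_i})$ have uniformly bounded curvature on $U_\ell$.

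**Step 4: further properties of $h_i$.** The function $\sigma-\varepsilon_i-\mathrm{Sc}_{\hat g_i(t)}$ is a subsolution bounded above by $C/t$, and is initially nonpositive on $\overline U_{4\ell}$. By (6),
$$\mathrm{Sc}_{h_i}\ge\sigma-C\varepsilon_i\quad\text{on }U_\ell .$$

Next, given $\xi>0$, choose $r>0$ such that $|g_i-g(x_0)|^2\le\xi$ on $x_0+\overline U_r$, for all $x_0$ and all large $i$. Applying (6) to $|\hat g_i-g(x_0)|^2-\xi$ gives $|h_i-g|^2(x_0)\le\xi+C_r\varepsilon_i$. Hence $h_i\to g$ uniformly.

**Step 5: the limit.** Take the charts $\psi_i$ of (T4) at $0$. A subsequence of $\psi_i^*h_i$ converges to a metric $h$, in $C^1$ and weakly in every $W^{2,q}$. Curvature is linear in the second derivatives of the metric, so it converges weakly. Thus $\mathrm{Sc}_h\ge\sigma$ a.e.

The maps $\psi_i$ are uniformly Lipschitz, and they preserve distances on a ball of uniform size. A subsequence converges to a map $\psi$ which, near $0$, preserves distances from $d_h$ to $d_g$. By invariance of domain, $\psi$ is an isometry onto a neighbourhood of the given point.

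Finally, we check that $I_h\ge I_g$. Let $\Omega$ be a smooth relatively compact set in the chart, and let $\Omega_a$ be its Euclidean parallel sets. Since $\psi_i^*g\to h$ uniformly, there are $a_i\to0$ with $\operatorname{Vol}_g\psi_i(\Omega_{a_i})=\operatorname{Vol}_h\Omega$. Then
$$\operatorname{Area}_h\partial\Omega=\lim_i\operatorname{Area}_g\partial\psi_i(\Omega_{a_i})\ge I_g(\operatorname{Vol}_h\Omega).$$
So $\Lambda^-(h)\le\Lambda^-(g)$, and Proposition 5 gives $\mathrm{Sc}_h=\sigma$ and $Q(\mathrm{Rm}_h)\le\Lambda^-(g)$ a.e.

If $\Lambda^-(g)\le0$, then $h$ has sectional curvature $K$ almost everywhere. The coordinates are $h$-harmonic and $\mathrm{Ric}_h=(n-1)Kh$, so $h$ is smooth by elliptic regularity. It is therefore locally isometric to $M^n_K$. ∎

## 7. Stability

**Proof of Theorem B(2).** By part (1), (T2) and Hamilton's compactness theorem, the flows subconverge smoothly to a complete pointed flow $(N,h(t),p)$, $t\in(0,T]$, with $|\mathrm{Rm}|\le C$ and $\mathrm{Sc}\ge\sigma$. As $t\to0$, the metrics $h(t)$ converge uniformly to a complete continuous metric $h$. Thus $\mathrm{Sc}_h\ge\sigma$ in the approximate sense.

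We next show that the *initial* metrics converge to $h$, using an integral Ricci estimate in the spirit of [LNN]. Fix a compact set $X\subset N$, identified with its images in $M_i$. Let $u$ be the conjugate heat kernel of $g_i(t)$ based at $(p_i,T)$. Since $\frac d{dt}\int\mathrm{Sc}\,u\,dv_t=2\int|\mathrm{Ric}|^2u\,dv_t$,
$$2\int_0^T\!\!\int|\mathrm{Ric}|^2u\,dv_t\,dt\le\mathrm{Sc}(p_i,T)-\sigma+\varepsilon_i\le C .$$

For $x\in X$ and $t\le T/2$, use a path that moves between $p_i$ and $x$ during $[T/2,T]$ and stays at $x$ during $[t,T/2]$. Since $\mathrm{Sc}\ge-C$, the reduced distance to $(x,t)$ is at most $C_X+\int_t^T\mathrm{Sc}(x,s)\,ds$. Also $dv_t=\exp\big(\int_t^T\mathrm{Sc}\,ds\big)dv_T$. By (T1), $u\,dv_t\ge c_X\,dv_T$ on $X$. Therefore
$$\int_0^{T/2}\!\!\int_X|\mathrm{Ric}|^2dv_T\,dt\le C_X.\tag{7}$$

Fix $1\le q<\infty$ and $t_*\le T/2$. Put $d(x,t)=2\int_t^{t_*}|\mathrm{Ric}|(x,s)\,ds$, so that
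$$e^{-d(x,0)}g_i(t_*)\le g_i\le e^{d(x,0)}g_i(t_*).$$
By part (1), $d\le C+C\sqrt{\varepsilon_i}\log(T/t)$. Hence $e^{qd}\le C_qt^{-1/4}$ for large $i$. By (7) and Cauchy–Schwarz,
$$\int_X(e^{d(x,0)}-1)^q\,dv_T\le\int_X(e^{qd(x,0)}-1)\,dv_T=2q\int_0^{t_*}\!\!\int_X|\mathrm{Ric}|e^{qd}\,dv_T\,dt\le C_{q,X}\,t_*^{1/4}.$$
Let $i\to\infty$ and then $t_*\to0$. This proves that $g_i\to h$ and $g_i^{-1}\to h^{-1}$ in $L^q(X)$.

It remains to pass the isoperimetric inequality to the limit. Let $\Omega=\{b<0\}\Subset N$ be smooth, with defining function $b$ and $\operatorname{Vol}_h\Omega<\omega r_0^n$. The densities $dv_{g_i}$ and $|db|_{g_i}dv_{g_i}$ converge in $L^1_{\rm loc}$. By the coarea formula, along a subsequence, the volume and boundary area of $\{b<a\}$ converge for almost every small $a$. Pass to the limit in $(H_{\varepsilon_i})$ for these sets, and then let $a\to0$. This gives
$$I_h(\omega r^n)\ge(1-\lambda(r)r^4)I_K(\omega r^n)\qquad(r<r_0).$$
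Hence $\Lambda^+(h)\le\lambda(0)$. ∎

**Proof of Corollary C.** Consider any pointed sequence satisfying the hypotheses with $\varepsilon_i\to0$, and its limit flow $h(t)$ as above, with $\lambda=0$.

Shi's estimates give $|\nabla^k\mathrm{Rm}|\le C_kt^{-k/2}$. Work in normal charts of $h(T)$ of uniform size, and integrate the evolution equation of the Christoffel symbols. This shows that $h(t)\to h$ in $C^1$ and
$$|\Gamma(t)|\le C,\qquad|\partial\Gamma(t)|\le C(1+|\log t|).\tag{8}$$

Apply Step 5 of §6 directly to $h(t_j)$, for any sequence $t_j\to0$. By (8) and elliptic estimates, the harmonic coordinate functions are bounded in $W^{2,q}_{\rm loc}$. So the charts $\psi_j$ subconverge in $C^1$. This has two consequences.

* The local isometries from $(N,h)$ to $M_K^n$ are $C^1$ diffeomorphisms. Thus $N$ is $C^1$-diffeomorphic, and hence diffeomorphic, to a complete manifold of constant curvature $K$.
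* Let $Z(t)$ be $\mathrm{Rm}_{h(t)}$ minus the tensor of constant curvature $K$ built from $h(t)$. Then $Z(t)$ is bounded, and $Z(t)\to0$ locally weakly as $t\to0$.

If $K>0$, then $N$ is compact. If $\operatorname{Vol}(M_i,g_i)\le v$, the scalar curvature lower bound gives $\operatorname{Vol}(M_i,g_i(T))\le Cv$. Since $h(T)$ has bounded curvature and positive injectivity radius, $N$ is again compact. In both cases $M_i$ is diffeomorphic to $N$ for large $i$. This proves (a) and (b) by contradiction.

For (c), we claim that
$$|Z(p,t)|\le C\sqrt t,\qquad C=C(n,K,\beta_0).\tag{9}$$
Let $\xi$ be a time-independent contravariant 4-tensor field, compactly supported in the normal chart of $h(T)$ at $p$. We take it to have uniformly bounded $C^2$ norm and an arbitrary unit value at $p$. Put $z=Z(\xi)$. We have $|(\partial_s-\Delta)Z|\le C$ and $|\nabla Z|\le Cs^{-1/2}$. Together with (8), these give $|(\partial_s-\Delta)z|\le Cs^{-1/2}$. If $u$ is the conjugate heat kernel based at $(p,t)$, it follows that
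$$\Big|z(p,t)-\int zu\,dv_s\Big|\le C\sqrt t\qquad(0<s<t).$$
In the chart, $u$ solves a uniformly parabolic backward equation with bounded coefficients and has bounded mass. By interior Hölder estimates, $u(\cdot,s)$ converges locally uniformly as $s\to0$. Since $Z(s)$ is bounded and tends weakly to zero, the integral tends to zero. This proves (9).

Now fix $t\le T$ with $C\sqrt t<\eta$. If (c) failed, we could take counterexamples with $\varepsilon_i\to0$, and base points $p_i$ at which $g_i(t)$ has a sectional curvature outside $[K-\eta,K+\eta]$. Smooth convergence at time $t$ would contradict (9). ∎
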